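\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\setlist[enumerate,1]{leftmargin=2em}

\def\F{\mathbb F}
\def\Z{\mathbb Z}

\title[The dimension bound for $\triangle_q$-modules at roots of $1$]{A short proof of the dimension bound for irreducible modules of the universal Askey--Wilson algebra at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fix an algebraically closed field $\F$ and a root of unity $q\in\F$ with $q^4\neq1$, and write $n$ for the order of $q^2$. A theorem of H.-W. Huang says that a finite-dimensional irreducible module $V$ of the universal Askey--Wilson algebra $\triangle_q$, with generators $A,B,C$, has dimension at most $n$. We give a short proof from the defining relations. If the eigenspaces of $B$ are one-dimensional, the bound comes from the minimal polynomial of $B$. If they are not, then $V\oplus V$ is generated by an eigenvector of $B$, and therefore is spanned by $2n$ vectors.
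\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be an algebraically closed field of any characteristic. The Askey--Wilson algebras originate in the work of A. Zhedanov \cite{Zhedanov} on the Askey--Wilson polynomials. P. Terwilliger replaced their structure constants by central elements and obtained the following algebra.

\begin{defn}[Definition 1.2, \cite{uaw}]\label{defn:AW}
For a nonzero $q\in\F$ with $q^4\neq1$, the {\it universal Askey--Wilson algebra} $\triangle_q$ is the associative $\F$-algebra with $1$ presented by generators $A,B,C$ and the requirement that the three elements
\begin{gather}\label{e:three}
A+\frac{qBC-q^{-1}CB}{q^2-q^{-2}},
\qquad
B+\frac{qCA-q^{-1}AC}{q^2-q^{-2}},
\qquad
C+\frac{qAB-q^{-1}BA}{q^2-q^{-2}}
\end{gather}
be central.
\end{defn}

When $q$ is not a root of unity, the finite-dimensional irreducible $\triangle_q$-modules were classified by H.-W. Huang \cite{Huang:generic}. From now on $q$ is a root of unity of order $d\notin\{1,2,4\}$, and $n$ denotes the order of $q^2$. Thus $n=d$ for odd $d$ and $n=d/2$ for even $d$. Our purpose is to give a short proof of the main result of \cite{Huang:roots}.

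\begin{thm}[Theorem 1.2, \cite{Huang:roots}]\label{thm:main}
Every finite-dimensional irreducible $\triangle_q$-module $V$ satisfies $\dim V\leq n$.
\end{thm}

\noindent The bound is attained, as noted in \cite{Huang:roots}. Here is an example of a well-known kind; compare \cite{HP} and \cite[\S4]{Yu}. Choose a nonzero $a\in\F$ with $a^{2n}\neq1$. On a vector space with basis $\{e_i\}_{i\in\Z/n\Z}$ put
\begin{gather*}
Ae_i=(aq^{2i}+a^{-1}q^{-2i})e_i,
\qquad
Be_i=e_{i+1}+e_{i-1},
\\
Ce_i=-aq^{2i+1}e_{i+1}-a^{-1}q^{1-2i}e_{i-1}.
\end{gather*}
Substitution shows that the three expressions (\ref{e:three}) vanish on each $e_i$, so this is a $\triangle_q$-module. The $n$ eigenvalues of $A$ are distinct, so every submodule is spanned by some of the $e_i$. Since $n\geq3$, a submodule containing $e_i$ also contains $e_{i+1}$. Hence the module is irreducible.

The proof in \cite{Huang:roots} first obtains $\dim V<2n$ from a basis of $\triangle_q$ and Burnside's theorem. It then sorts the possible eigenvalue sequences of $B$ into five types and compares the generalized eigenspaces of $B$ type by type. For the related skein algebras over $\mathbb C$, dimension bounds come from the computation of the center and the PI degree; see \cite{FKL} and \cite[\S\S1--2]{Yu}. The proof below needs no basis theorem, no PI theory and no knowledge of the eigenvalues of $B$. Apart from linear algebra, the only results used without proof are Schur's lemma and Burnside's theorem.

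The ingredients have the following sources. Lemmas \ref{lem:Casimir} and \ref{lem:Chebyshev} are known, and we reprove them. Proposition \ref{prop:span} is a version for modules of a spanning lemma of T. Koornwinder \cite[Lemma 2.1]{Koo}; a basis of $\triangle_q$ of the same shape appears in \cite{daha}. The use of Burnside's theorem, and the idea of spanning a submodule by applying powers of $A$ to an eigenvector of $B$, are both present in \cite{Huang:roots}. What we add is to take the eigenvector in $V\oplus V$, and to observe that the case in which no such eigenvector generates $V\oplus V$ is settled by the minimal polynomial of $B$.

The paper proceeds as follows. In \S\ref{s:pre} we establish the central elements that we need. In \S\ref{s:span} we describe the submodule generated by an eigenvector of $B$. In \S\ref{s:proof} we deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{s:pre}

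Put $r=q-q^{-1}$ and $s=q^2-q^{-2}$. Multiplying the elements (\ref{e:three}) by $q+q^{-1}$ gives central elements $\alpha,\beta,\gamma$ with
\begin{align}
qBC-q^{-1}CB&=r\alpha-sA,\label{e:BC}\\
qCA-q^{-1}AC&=r\beta-sB,\label{e:CA}\\
qAB-q^{-1}BA&=r\gamma-sC.\label{e:AB}
\end{align}
The cyclic symmetry of Definition \ref{defn:AW} gives an automorphism $\rho$ of $\triangle_q$ that sends $(A,B,C,\alpha,\beta,\gamma)$ to $(B,C,A,\beta,\gamma,\alpha)$. The {\it Casimir element} is
\begin{gather}\label{e:Omega}
\Omega=qABC+q^2A^2+q^{-2}B^2+q^2C^2-qA\alpha-q^{-1}B\beta-qC\gamma.
\end{gather}

\begin{lem}[\cite{Zhedanov}; \S6, \cite{uaw}]\label{lem:Casimir}
The element $\Omega$ is central in $\triangle_q$.
\end{lem}
\begin{proof}
Put $P=qAB-q^{-1}BA$ and $Q=qCA-q^{-1}AC$. We have
$$
\rho(\Omega)=qBCA+q^2A^2+q^2B^2+q^{-2}C^2-qA\alpha-qB\beta-q^{-1}C\gamma.
$$
Expanding, with only the centrality of $\alpha,\beta,\gamma$ used, gives
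\begin{align*}
\Omega-\rho(\Omega)&=(P-r\gamma+sC)C-B(Q-r\beta+sB),\\
A\rho(\Omega)-\Omega A&=(qPB+q^{-1}BP+\gamma Q)-(qCQ+q^{-1}QC+\beta P).
\end{align*}
Now substitute $P=r\gamma-sC$ and $Q=r\beta-sB$ from (\ref{e:AB}) and (\ref{e:CA}). In the first line both parentheses vanish. In the second line both become $r\beta\gamma-s(qCB+q^{-1}BC)$. Thus $\Omega$ is fixed by $\rho$ and commutes with $A$. Applying $\rho$ shows that it commutes with $B$ and $C$.
\end{proof}

Define polynomials over $\F$ by $T_0=2$, $T_1=x$ and $T_{k+1}=xT_k-T_{k-1}$. By induction $T_k(z+z^{-1})=z^k+z^{-k}$, and $T_k$ is monic of degree $k$ for $k\geq1$. The next lemma is due to Huang. His proof solves a recurrence for $BA^k$ whose characteristic polynomial is the quadratic factor of (\ref{e:f}) below. We use this quadratic in a divisibility argument instead.

\begin{lem}[Theorem 3.2, \cite{Huang:center}]\label{lem:Chebyshev}
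The elements $T_n(A)$ and $T_n(B)$ are central in $\triangle_q$.
\end{lem}
\begin{proof}
Let $L$ and $R$ be the commuting operators of left and right multiplication by $A$ on $\triangle_q$. Put $b=(L-R)B$ and $c=(L-R)C$. The operator $L-R$ kills $\beta$ and $\gamma$, so applying it to (\ref{e:AB}) and (\ref{e:CA}) gives
$$
(qL-q^{-1}R)b=-sc,
\qquad
(qR-q^{-1}L)c=-sb.
$$
Hence $s^2-(qL-q^{-1}R)(qR-q^{-1}L)$ kills $b$ and $c$. Equivalently, $f(L,R)$ kills $B$ and $C$, where
\begin{gather}\label{e:f}
f(x,y)=(x-y)\bigl(x^2-(q^2+q^{-2})xy+y^2+s^2\bigr).
\end{gather}

We claim that $f$ divides $T_n(x)-T_n(y)$ in $\F[x,y]$. Embed $\F[y]$ in the rational function field $\F(z)$ by $y=z+z^{-1}$. As a monic cubic in $x$, the polynomial $f$ then has the roots
$$
z+z^{-1},\qquad q^2z+q^{-2}z^{-1},\qquad q^{-2}z+q^2z^{-1},
$$
because the last two have sum $(q^2+q^{-2})y$ and product $y^2+s^2$. These are distinct since $q^4\neq1$, and they are roots of $T_n(x)-T_n(y)$ since $q^{2n}=1$. So the remainder of $T_n(x)-T_n(y)$ on division by $f$ in $\F[y][x]$ has three roots and degree at most two. It is therefore zero, as claimed.

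Consequently $T_n(L)-T_n(R)$ kills $B$ and $C$. This says that $T_n(A)$ commutes with $B$ and $C$, so it is central. Its image $T_n(B)$ under $\rho$ is central too.
\end{proof}

We shall use the following two classical facts. For the second, see \cite{Burnside}.

\begin{lem}[Schur, Burnside]\label{lem:SB}
Let $V$ be a finite-dimensional irreducible module of an $\F$-algebra $\mathcal A$. Then the following hold:
\begin{enumerate}
\item Central elements of $\mathcal A$ act on $V$ as scalars.
\item Every linear map $V\to V$ is the action of some element of $\mathcal A$.
\end{enumerate}
\end{lem}

\section{The submodule generated by an eigenvector of $B$}\label{s:span}

The module in the next proposition need not be irreducible.

\begin{prop}\label{prop:span}
Let $M$ be a $\triangle_q$-module on which $\alpha,\beta,\gamma,\Omega$ act as scalars, and let $u\in M$ be an eigenvector of $B$. Then
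$$
\triangle_q\,u=\F[A]u+\F[A]Cu.
$$
\end{prop}
\begin{proof}
Call the right-hand side $W$. It contains $u$, lies in $\triangle_q\,u$ and is $A$-invariant. It therefore suffices to show that the subspace
$$
W'=\{w\in W\mid Bw\in W\hbox{ and }Cw\in W\}
$$
is all of $W$. If $w\in W'$, then by (\ref{e:AB}) and (\ref{e:CA}) the vectors
\begin{align*}
BAw&=q^2ABw-q(r\gamma-sC)w,\\
CAw&=q^{-2}ACw+q^{-1}(r\beta-sB)w
\end{align*}
lie in $W$. So $W'$ is $A$-invariant, and we only have to check that it contains $u$ and $Cu$. For $u$ this is clear. For $Cu$, equations (\ref{e:BC}) and (\ref{e:Omega}) give in turn
\begin{align*}
BCu&=q^{-2}CBu+q^{-1}(r\alpha-sA)u\in W,\\
q^2C^2u&=(\Omega-q^2A^2-q^{-2}B^2+qA\alpha+q^{-1}B\beta+qC\gamma)u-qA(BCu)\in W.
\end{align*}
Hence $W'=W$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

Let $V$ be a finite-dimensional irreducible $\triangle_q$-module. By Lemmas \ref{lem:Casimir}, \ref{lem:Chebyshev} and \ref{lem:SB}(i), the elements $\alpha,\beta,\gamma,\Omega,T_n(A),T_n(B)$ act as scalars on $V$, and hence on $V\oplus V$.

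Suppose first that every eigenspace of $B$ on $V$ is one-dimensional. Then $B$ has a single Jordan block for each eigenvalue, so its minimal polynomial on $V$ has degree $\dim V$. Since $T_n(B)$ acts as a scalar, this degree is at most $n$.

Otherwise $B$ has linearly independent eigenvectors $v,w\in V$ with the same eigenvalue. Then $u=(v,w)$ is an eigenvector of $B$ in $V\oplus V$. A linear map $V\to V$ can take arbitrary values on $v$ and $w$, so Lemma \ref{lem:SB}(ii) gives $\triangle_q\,u=V\oplus V$. By Proposition \ref{prop:span},
$$
V\oplus V=\F[A]u+\F[A]Cu.
$$
Since $T_n(A)$ acts as a scalar, the right-hand side is spanned by the $2n$ vectors $A^iu$ and $A^iCu$ with $0\leq i\leq n-1$. Thus $2\dim V\leq2n$.

In both cases $\dim V\leq n$. \qed

\end{document}
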